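\documentclass[10pt,conference,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{overview}{Overview}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\E}{\mathbf{E}}

\begin{document}
\title{Sharp Competitive Ratios for the\\ Online Disjoint Set Cover Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the online disjoint set cover problem (DSCP), subsets of an $n$-element universe are revealed one at a time. Each must be coloured on arrival, and the goal is to maximize the number of colour classes that cover the universe. The best known competitive ratio is $O(\ln^2 n)$, or $(1+o(1))\ln n$ if the minimum frequency $F_{min}$ of an element is given in advance. The best known lower bound is $\Omega(\ln n/\ln\ln n)$ in both settings. We close both gaps, including the leading constants. When $F_{min}$ is given, the optimal ratio is $(1+o(1))\ln n$, as conjectured by Pananjady, Bagaria and Vaze. When it is not, the optimal ratio is $(1+o(1))\ln^2 n$, and we give a deterministic polynomial time algorithm that attains it. Both lower bounds hold for randomized algorithms with unlimited computation.
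\end{abstract}

\section{Introduction}
Let $U$ be a universe of $n$ elements, and let $\mathcal S$ be a collection of subsets of $U$. The disjoint set cover problem (DSCP) asks for the largest number of pairwise disjoint subcollections of $\mathcal S$, each of which has union $U$. It can be approximated within a factor $(1+o(1))\ln n$ in polynomial time, and the leading term cannot be improved unless $NP\subseteq DTIME(n^{O(\log\log n)})$ \cite{FHKS}.

A standard application is to sensor networks, where disjoint covers of the targets are switched on in turn to prolong the life of the network \cite{CD}. Others come from crowd-sourcing and resource allocation \cite{PBV}. Since sensors, workers and servers appear over time, Pananjady, Bagaria and Vaze \cite{PBV} introduced the online DSCP, in which each subset must be assigned to a subcollection before the next one is seen.

Let $F_{min}$ denote the least number of subsets containing any one element. For algorithms that are told $F_{min}$ in advance, \cite{PBV} gives a deterministic algorithm with competitive ratio $(1+o(1))\ln n$ and a lower bound of $\Omega(\sqrt{\ln n})$, and conjectures that $\ln n$ is the correct lower bound.

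Emek, Goldbraikh and Kantor \cite{EGK} raised the lower bound to $\Omega(\ln n/\ln\ln n)$ and extended it to randomized algorithms. They also gave a randomized $O(\ln^2 n)$-competitive algorithm that does not need $F_{min}$. Bienkowski, Byrka and Je\.z \cite{BBJ} obtained the ratio $O(\ln^2 n)$ deterministically, and asked whether their estimate is tight. They pointed out that all known analyses compare the algorithm with $F_{min}$, which may exceed the optimum by a logarithmic factor. Chandrasekaran, Chekuri and Zhu \cite{CCZ} extended the randomized upper bound to the packing of polymatroid bases. The recent lower bounds of \cite{DN,Lev} concern online set cover, a different problem in which elements arrive and a single cover is built.

Our contributions are as follows.
\begin{itemize}
\item We give a deterministic polynomial time algorithm that does not need $F_{min}$ and has competitive ratio $\ln^2 n+O(\ln n\ln\ln n)$.
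\item We show that every online algorithm has competitive ratio at least $\ln n-O(\ln\ln n)$, even if it is told $F_{min}$. This proves the conjecture of \cite{PBV}, up to lower order terms.
\item We show that every online algorithm that is not told $F_{min}$ has competitive ratio at least $\ln^2 n-O(\ln n\ln\ln n)$. Thus the algorithms of \cite{EGK,BBJ} are optimal up to a constant factor, and ours is optimal up to a factor $1+o(1)$.
\end{itemize}

\section{Model and Preliminaries}
We write $[k]=\{1,\dots,k\}$ and take $U=[n]$ with $n\ge 2$. An input is a finite sequence $\bS=[S_1,S_2,\dots]$ of subsets of $U$, not necessarily distinct, and $\wedge$ denotes concatenation of sequences. The \emph{frequency} $F_u$ of $u\in U$ is the number of subsets in $\bS$ that contain $u$, and $F_{min}=\min_u F_u$.

An online algorithm $\cA$ knows $U$ and irrevocably gives each subset a colour when it arrives. A colour \emph{covers} $u$ if some subset of that colour contains $u$. It is \emph{valid} if it covers every element at the end of the input, and \emph{invalid} otherwise. Let $T(\cA,\bS)$ be the number of valid colours produced by $\cA$, and let $T^*(\bS)$ be the maximum number of valid colours over all colourings. Every valid colour uses an occurrence of the least frequent element, so
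\begin{equation}\label{eq:fmin}
T^*(\bS)\le F_{min}.
\end{equation}

\begin{definition}[Competitive ratio]
An algorithm $\cA$ is $\mu$-competitive if there is a number $\beta\ge0$, depending only on $n$, such that every fixed input $\bS$ satisfies
\begin{equation}\label{eq:comp}
\E[T(\cA,\bS)]\ge T^*(\bS)/\mu-\beta .
\end{equation}
The expectation is over the random bits of $\cA$. If $\beta=0$, then $\cA$ is \emph{strictly} $\mu$-competitive.
\end{definition}

This is the definition used in \cite{BBJ}. Our lower bounds hold for every $\beta$, and hence also for strict ratios.

We use two standard tail bounds \cite{MU}. If $\xi$ is a sum of $k$ independent $\{0,1\}$-valued random variables and $0<\eta<1$, then
\begin{align}
\Pr[\xi>\E[\xi]+\eta k]&\le \exp(-2\eta^2k), \label{eq:hoeff}\\
\Pr[\xi<(1-\eta)\E[\xi]]&\le \exp(-\eta^2\E[\xi]/2). \label{eq:chern}
\end{align}

\section{The Value of Knowing $F_{min}$}
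We first recall the guarantee of the \texttt{PolyOn} algorithm of \cite{PBV}. Given $F_{min}$, it uses $\lfloor F_{min}/\ln(n\ln n)\rfloor$ colours, and it deterministically ensures that at most a $1/\ln n$ fraction of them are invalid. By \eqref{eq:fmin}, it is $(\ln n+O(\ln\ln n))$-competitive with $\beta=1$. Our main result says that this is optimal, and that withholding $F_{min}$ squares the ratio.

\begin{theorem}\label{thm:main}
As $n\to\infty$, the optimal competitive ratio of the online DSCP is
\begin{align*}
&\ln n\pm O(\ln\ln n) &&\text{if $F_{min}$ is given in advance,}\\
&\ln^2 n\pm O(\ln n\ln\ln n) &&\text{if it is not.}
\end{align*}
Both statements hold for deterministic algorithms and for randomized algorithms.
\end{theorem}

The first upper bound is the one just recalled. The second is Theorem \ref{thm:alg}, and the lower bounds are Theorems \ref{thm:known} and \ref{thm:unknown}.

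\section{An Online DSCP Algorithm}
In this section the algorithm knows only $U$. Let $h$ be the least positive integer with $h\ge 1+\ln(n(h^2+1))$, and put $\Delta=h^2+1$. Then $h\ge5$ and
\begin{equation}\label{eq:h}
h=\ln n+2\ln\ln n+O(1),\qquad e^{h}\ge n\Delta .
\end{equation}
The aim is to complete colour $j$ by the time every element has appeared $\Delta j$ times. We allow the algorithm to \emph{discard} a subset, which means giving it an extra colour $0$ that we do not count. Empty subsets are always discarded.

\subsection{Levels and Eligible Colours}
Emek et al.\ \cite{EGK} observed that the smallest current frequency within a subset can stand in for $F_{min}$, up to a factor of order $n$. We use the same statistic.

\begin{definition}[Level]
The level of a nonempty subset $S$ is the minimum, over $u\in S$, of the number of subsets containing $u$ that have arrived up to and including $S$. A subset of level $x$ is \emph{eligible} for colour $j\ge1$ if $x/\Delta\le j<nx$.
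\end{definition}

\begin{lemma}\label{lem:elig}
Let $p_j=1/(hj)$.
\begin{enumerate}
\item[(a)] The sum of $p_j$ over the colours for which a given subset is eligible is at most $1$.
\item[(b)] If $F_u\ge\Delta j$, then at least $h^2j$ subsets containing $u$ are eligible for $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let the subset have level $x$, and let $j_0\ge x/\Delta$ be the least colour for which it is eligible. The sum of $1/j$ over $j_0\le j<nx$ is at most $1+\ln(nx/j_0)\le1+\ln(n\Delta)\le h$. This proves (a).

The first $\Delta j$ subsets containing $u$ have level at most $\Delta j$, so each is eligible for $j$ unless its level is at most $j/n$. A subset of level $x$ holds the $x$th occurrence of some element, so at most $n$ subsets have any given level. There are therefore at most $j$ exceptions, and $\Delta j-j=h^2j$.
\end{proof}

\subsection{A Randomized Algorithm}
The algorithm \texttt{RandHarmonic} treats the subsets independently. It gives a subset colour $j$ with probability $p_j$, for each $j$ for which the subset is eligible, and discards it with the remaining probability. Levels depend only on the input. Hence, by Lemma \ref{lem:elig} and \eqref{eq:h}, every colour $1\le j\le F_{min}/\Delta$ satisfies
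\begin{equation}\label{eq:rand}
\Pr[j\text{ is invalid}]\le n(1-p_j)^{h^2j}\le ne^{-h}\le1/\Delta .
\end{equation}

\subsection{The Deterministic Algorithm}
\begin{theorem}\label{thm:alg}
There is a deterministic polynomial time online algorithm that knows only $U$ and produces at least $(1-2/h)F_{min}/\Delta-2$ valid colours on every input. It is therefore $(\ln^2n+O(\ln n\ln\ln n))$-competitive with $\beta=2$.
\end{theorem}

As in \cite{PBV,BBJ}, we remove the randomness with a pessimistic estimator \cite{Rag} that can be evaluated online. Ours has one term for each possible number of colours. Let $\nu_j(u)$ be the number of subsets so far that contain $u$ and are eligible for $j$. Define
\[
\Phi_j=\frac1{nh}\sum_{u\text{ not yet covered by }j}(1-p_j)^{-\nu_j(u)},\qquad
\Psi=\sum_{N\ge1}\Big(1+\frac1h\Big)^{-2N}\prod_{j=1}^N(1+\Phi_j).
\]
Initially $\Phi_j=1/h$ for all $j$, so $\Psi=h$. When a subset arrives, the algorithm \texttt{DetHarmonic} considers discarding it and giving it each colour for which it is eligible. It takes the option that minimizes the new value of $\Psi$.

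After $t$ arrivals we still have $\Phi_j=1/h$ for all $j\ge nt$. The tail of $\Psi$ is thus a geometric series, and $\Psi$ is a rational number that can be computed exactly in time polynomial in $n$ and $t$.

\begin{lemma}\label{lem:pot}
Under \texttt{DetHarmonic}, $\Psi$ never increases.
\end{lemma}
\begin{proof}
It suffices to show that $\Psi$ does not increase in expectation when the next subset $S$ is handled by \texttt{RandHarmonic}. If $S$ is eligible for $j$, write the new value of $1+\Phi_j$ as $A_j-B_j$ when $S$ receives colour $j$, and as $A_j$ otherwise. Here $0\le B_j<A_j$. The term of an uncovered $u\in S$ vanishes with probability $p_j$, and is otherwise divided by $1-p_j$. Its expectation is unchanged, so the old value of $1+\Phi_j$ equals $A_j-p_jB_j$. If $S$ is not eligible for $j$, put $A_j=1+\Phi_j$ and $B_j=0$.

Since $S$ receives at most one colour, the expected new value of $\prod_{j\le N}(1+\Phi_j)$ is
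\[
\Big(\prod_{j\le N}A_j\Big)\Big(1-\sum_{j\le N}\frac{p_jB_j}{A_j}\Big)\le\prod_{j\le N}(A_j-p_jB_j).
\]
Here we used $1-\sum y_j\le\prod(1-y_j)$ for $y_j\in[0,1]$. The right side is the old value of the product. Taking the weighted sum over $N$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Let $N=\lfloor F_{min}/\Delta\rfloor$. We may assume $N\ge1$. Suppose that $b$ of the colours in $[N]$ are invalid. By Lemma \ref{lem:elig}(b) and \eqref{eq:h}, each such colour $j$ ends with
\[
\Phi_j\ge\frac{(1-p_j)^{-h^2j}}{nh}\ge\frac{e^h}{nh}\ge h .
\]
Lemma \ref{lem:pot} gives $(1+h)^b(1+1/h)^{-2N}\le\Psi\le h$, and hence $b\le1+2N/h$. The number of valid colours is at least $(1-2/h)N-1\ge(1-2/h)F_{min}/\Delta-2$. The competitive ratio follows from \eqref{eq:fmin} and \eqref{eq:h}.
\end{proof}

Some additive term is necessary here, because a deterministic algorithm that does not know $F_{min}$ has strict ratio $\Omega(n)$ \cite{PBV}. The Appendix shows that a randomized algorithm can do without it.

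\section{The Lower Bound}
We prove the bound of $\ln n$ first and the bound of $\ln^2n$ afterwards. Both come from a single construction, which we outline before giving the details.

\begin{overview}
As in \cite{PBV}, all inputs begin with a common sequence $\bS_{com}$ and end with an ample supply of all elements outside some bottleneck. The universe holds polylogarithmically many candidate bottlenecks. On each of them, $\bS_{com}$ consists of independent random partitions, in the manner of Feige's partition systems \cite{Fei}. An offline algorithm knows the bottleneck, and covers it by keeping the $k$ parts of a partition together. Different candidates group the subsets into partitions in nearly unrelated ways, so an online algorithm cannot do this. It has to spend about $k\ln n$ subsets on a cover instead.

For the second logarithm, $\bS_{com}$ is divided into phases of geometrically decreasing length, and the candidates have many different frequencies. Each candidate appears in about $\log_2n$ consecutive phases, and a valid colour must pay the factor $\ln n$ on average over these phases. Each phase is then needed for about $\log_2 n$ dyadic ranges of $F_{min}$ at once, and the algorithm must divide it among them.
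\end{overview}

\subsection{The Subset Sequences}
Throughout this section $n$ is sufficiently large. We have not tried to optimize the exponents below. Put
\begin{gather*}
L=\lceil\log_2n\rceil,\qquad Q=L^4,\qquad K=L^{12},\qquad R=L^{41},\qquad \Lambda=(2K)!,\\
J=\lfloor\log_2(n/L^{87})\rfloor,\qquad m=2^JL^{31},\qquad \theta=J\ln2 .
\end{gather*}
Then $\theta=\ln n-O(\ln\ln n)$, $J\le L$ and $\theta+1\le L$. The construction has three more positive integer parameters: $P\le J$, $Z\le L^2$, and an arbitrary multiplicity $w$.

\emph{Labels and blocks.} For $1\le t\le Z+P-1$, let $X_t$ be a set of $Q\Lambda2^t$ \emph{labels}, these sets being disjoint. Let $M$ be the total number of labels. Since $\ln\Lambda=O(L^{12}\ln L)$,
\begin{equation}\label{eq:M}
\ln(M+1)\le L^{13}.
\end{equation}
The next lemma is the second moment computation behind the leftover hash lemma \cite{ILL}.

\begin{lemma}\label{lem:blocks}
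For each $t$ there are $R$ partitions $X_t=B^t_{r,1}\cup\dots\cup B^t_{r,Q}$, indexed by $r\in[R]$, into \emph{blocks} of equal size, such that every $Y\subseteq X_t$ satisfies
\begin{equation}\label{eq:var}
\frac1R\sum_{r=1}^R\sum_{b=1}^Q\Big(|Y\cap B^t_{r,b}|-\frac{|Y|}Q\Big)^2\le|Y|+L^{-14}|Y|^2 .
\end{equation}
\end{lemma}
\begin{proof}
Choose the $R$ partitions independently and uniformly. Two distinct labels share a block of a given partition with probability at most $1/Q$. By \eqref{eq:hoeff} and \eqref{eq:M}, they share a block in more than $(1/Q+L^{-14})R$ partitions with probability at most $\exp(-2L^{13})<M^{-2}$. We can therefore fix partitions for which this happens to no pair.

The inner sum in \eqref{eq:var} equals $\sum_b|Y\cap B^t_{r,b}|^2-|Y|^2/Q$. Its first term counts the ordered pairs of labels in $Y$ that share a block. The average of this count over $r$ is at most $|Y|+(1/Q+L^{-14})|Y|^2$.
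\end{proof}

\emph{Scales and lines.} A \emph{scale} is a pair of integers $s=(z,\ell)$ with $0\le z<Z$ and $K<\ell\le2K$. For such a scale, put
\[
D_s=Q\Lambda2^z/\ell,\qquad k_i=\ell2^i\quad(i\in[P]).
\]
We suppress the dependence of $k_i$ on $s$. Note that $D_s/Q$ is an integer and that
\begin{equation}\label{eq:size}
|X_{z+i}|=D_sk_i .
\end{equation}
For all $i\in[P]$, $r\in[R]$ and $b\in[Q]$, fix a partition of the block $B^{z+i}_{r,b}$ into $D_s/Q$ numbered sets of $k_i$ labels each. We call these sets the \emph{lines} of the block at scale $s$.

\emph{Groups.} For each scale $s$, each $r\in[R]$ and each $a\in[P]$, reserve a \emph{group} $G_{s,r,a}\subseteq U$ of $m$ elements. There are $ZKRP\le L^{56}$ groups and $L^{56}m\le n$, so we can take the groups to be disjoint. The candidate bottlenecks are the sets $U_{s,r}=\bigcup_{a\in[P]}G_{s,r,a}$.

The \emph{active lines} of $G_{s,r,a}$ are the lines at scale $s$ of the blocks
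\[
B^{z+i}_{r,b}\qquad\text{with }i\in[a],\ b\in[Q],\ b\equiv i\pmod a .
\]
Each $b$ occurs with exactly one $i$, so every group has exactly $D_s$ active lines.

\emph{Subsets.} Every element of every group picks a uniformly random label from each active line of its group. All picks are independent. For a label $x$, let $S_x$ be the set of elements that picked $x$.

\emph{Phase} $t$ consists of $w$ copies of $S_x$ for every $x\in X_t$, in a fixed order of the labels. The sequence $\bS_{com}$ presents the phases in \emph{decreasing} order of $t$. Finally, let
\[
\bS_{s,r}=\bS_{com}\wedge[\,wM\text{ copies of }U\setminus U_{s,r}\,].
\]
All of these sequences have the same length $2wM$.

\begin{lemma}\label{lem:opt}
For every outcome of the picks, $T^*(\bS_{s,r})=F_{min}(\bS_{s,r})=wD_s$.
\end{lemma}
\begin{proof}
The active lines of a group are disjoint, so each element of $U_{s,r}$ has frequency $wD_s$. Every other element has frequency at least $wM\ge wD_s$.

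Fix $b\in[Q]$ and $y\in[D_s/Q]$. For every $i\in[P]$, take one copy of $S_x$ for each label $x$ on the $y$th line of $B^{z+i}_{r,b}$ at scale $s$. For each $a$, one of these $P$ lines is active for $G_{s,r,a}$, so the chosen subsets cover $U_{s,r}$. One copy of $U\setminus U_{s,r}$ completes a set cover. Different pairs $(b,y)$ use different labels, and each label has $w$ copies. This yields $wD_s$ disjoint set covers, which is optimal by \eqref{eq:fmin}.
\end{proof}

\subsection{The Cost of a Valid Colour}
Fix a scale $s=(z,\ell)$ and a deterministic online algorithm $\cA$. The algorithm may know $s$ and everything about the construction except the picks and $r$. We run it on $\bS_{s,r}$, where $r$ is uniform in $[R]$ and independent of the picks. Its colouring of $\bS_{com}$ does not depend on $r$.

Number the colours in order of first use. Only colours used on $\bS_{com}$ can cover $U_{s,r}$, so we consider only the colours $j\in[wM]$. Let $C^j_t$ be the set of labels $x\in X_t$ for which some copy of $S_x$ receives colour $j$. Then
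\begin{equation}\label{eq:budget}
\sum_j|C^j_t|\le w|X_t| .
\end{equation}

\begin{definition}[Heavy colour]
The \emph{load} of colour $j$ in phase $z+i$ is $c^j_i=|C^j_{z+i}|/k_i$. The colour is \emph{heavy} at scale $s$ if $\sum_{i=1}^Pc^j_i>P\theta$, and \emph{light} otherwise. The number of heavy colours is denoted by $H_s$.
\end{definition}

The covers in Lemma \ref{lem:opt} have load $1$ in each of these phases. In contrast, the online algorithm obtains very few covers with average load at most $\theta$.

\begin{proposition}\label{prop:key}
With the expectations taken over the picks and $r$,
\[
\E[T(\cA,\bS_{s,r})]\le\E[H_s]+3L^{-3}wD_s .
\]
\end{proposition}

We prove this in three lemmas. The first two bound the numbers of two kinds of exceptional colours. The third shows that every other light colour is invalid. We will use the fact that a light colour has $c^j_i\le P\theta\le L^2$ for every $i$.

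Call colour $j$ \emph{spread} if
\begin{equation}\label{eq:spread}
|C^j_{z+i}\cap B^{z+i}_{r,b}|\le(c^j_i+1)k_i/Q\qquad\text{for all }i\in[P],\ b\in[Q].
\end{equation}

\begin{lemma}\label{lem:spread}
The expected number of light colours that are not spread is at most $2L^{-3}wD_s$.
\end{lemma}
\begin{proof}
Condition on the picks. This fixes all the sets $C^j_t$ and leaves $r$ uniform. Let $j$ be light. If \eqref{eq:spread} fails for a given $i$, then the inner sum in \eqref{eq:var} for $Y=C^j_{z+i}$ exceeds $(k_i/Q)^2$. By Markov's inequality, this has probability at most
\[
Q^2c^j_i\Big(\frac1{k_i}+L^{-14}c^j_i\Big)\le2L^{-4}c^j_i ,
\]
since $k_i\ge L^{12}$ and $c^j_i\le L^2$. By \eqref{eq:size} and \eqref{eq:budget}, $\sum_jc^j_i\le wD_s$. Summing over the light colours and over the $P\le L$ values of $i$ proves the lemma.
\end{proof}

The algorithm chooses $C^j_{z+i}$ while looking at the subsets, so we must limit what it gains from this choice. Let $1\le i\le a\le P$ and $Y\subseteq X_{z+i}$. An element \emph{avoids} $Y$ if it picks no label of $Y$. For fixed $r$ and $Y$, an element of $G_{s,r,a}$ avoids $Y$ with probability
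\[
q_{a,i}(Y)=\prod_A\Big(1-\frac{|Y\cap A|}{k_i}\Big),
\]
where $A$ runs over the active lines of $G_{s,r,a}$ in $X_{z+i}$.

Let $W^j_{a,i}$ be the set of elements of $G_{s,r,a}$ that colour $j$ does not cover when phase $z+i$ begins. Call $j$ \emph{lucky} if there are $1\le i\le a\le P$ and $Y\subseteq X_{z+i}$ such that
\begin{equation}\label{eq:lucky}
|Y|\le L^2k_i,\qquad q_{a,i}(Y)\,|W^j_{a,i}|\ge2^iL^{30},
\end{equation}
and fewer than $(1-1/L)\,q_{a,i}(Y)\,|W^j_{a,i}|$ elements of $W^j_{a,i}$ avoid $Y$.

\begin{lemma}\label{lem:lucky}
The expected number of lucky colours is at most $L^{-3}w$.
\end{lemma}
\begin{proof}
Fix $j$, $a$ and $i$. Condition on $r$ and on all picks from the sets $X_t$ with $t>z+i$. Because $\cA$ is online, this determines $W^j_{a,i}$. The picks from $X_{z+i}$ remain independent and uniform. Hence, for a fixed $Y$ satisfying \eqref{eq:lucky}, the number of elements of $W^j_{a,i}$ that avoid $Y$ is binomial with mean at least $2^iL^{30}$. By \eqref{eq:chern}, it falls below $1-1/L$ times its mean with probability at most $\exp(-2^{i-1}L^{28})$.

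We have $L^2k_i\le2^{i+1}L^{14}$. By \eqref{eq:M}, the number of choices for $Y$ is at most $(M+1)^{L^2k_i}\le\exp(2^{i+1}L^{27})$. A union bound over $Y$, $a$ and $i$ shows that $j$ is lucky with probability at most $L^2\exp(-L^{27})$. There are $wM\le w\exp(L^{13})$ colours, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:invalid}
A colour that is light, spread and not lucky is invalid.
\end{lemma}
\begin{proof}
We drop the superscript $j$. The first step is to choose the group on which the colour will fail. Let $a\in[P]$ be the least index with $c_1+\dots+c_a\le a\theta$. It exists because the colour is light. For $i\in[a]$, minimality gives $c_1+\dots+c_{i-1}\ge(i-1)\theta$. Subtracting, we obtain
\begin{equation}\label{eq:ballot}
c_i+\dots+c_a\le(a-i+1)\theta\qquad\text{for all }i\in[a].
\end{equation}
Let $G=G_{s,r,a}$. The elements of $G$ appear only in phases $z+a,z+a-1,\dots,z+1$, which arrive in this order.

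Next we estimate $q_i=q_{a,i}(C_{z+i})$. Each active line $A\subseteq X_{z+i}$ lies within a block $B^{z+i}_{r,b}$, so \eqref{eq:spread} gives
\[
|C_{z+i}\cap A|/k_i\le(L^2+1)/Q\le2L^{-2}.
\]
These lines fill at most $Q/a+1\le(1+L^{-3})Q/a$ blocks. Applying \eqref{eq:spread} to each of these blocks, and using $-\ln(1-y)\le y/(1-y)$, we get
\[
-\ln q_i\le\frac{1+L^{-3}}{1-2L^{-2}}\cdot\frac{c_i+1}a\le\Big(1+\frac1L\Big)\frac{c_i+1}a .
\]
By \eqref{eq:ballot} and $\theta+1\le L$, it follows that
\[
-\ln(q_i\cdots q_a)\le\Big(1+\frac1L\Big)(\theta+1)\frac{a-i+1}a\le\theta\Big(1-\frac{i-1}a\Big)+2 .
\]
Since $\theta=J\ln2$ and $a\le J$, we conclude that
\begin{equation}\label{eq:q}
q_i\cdots q_a\ge e^{-2}\,2^{\,i-1-J}\qquad\text{for all }i\in[a].
\end{equation}

Finally, let $n_i$ be the number of elements of $G$ that the colour does not cover at the end of phase $z+i$, and put $n_{a+1}=m$. Thus $|W_{a,i}|=n_{i+1}$. We show by downward induction on $i$ that
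\begin{equation}\label{eq:ind}
n_i\ge m(1-1/L)^{a-i+1}q_i\cdots q_a .
\end{equation}
For $i=a+1$ the product is empty and equality holds. Let $i\in[a]$, and assume \eqref{eq:ind} for $i+1$. We have $(1-1/L)^{a-i}\ge(1-1/L)^{L-1}\ge1/e$, so \eqref{eq:q} gives
\[
q_in_{i+1}\ge m\,e^{-3}\,2^{\,i-1-J}=\frac{2^iL^{31}}{2e^3}\ge2^iL^{30}.
\]
Also $|C_{z+i}|=c_ik_i\le L^2k_i$. Hence $Y=C_{z+i}$ satisfies \eqref{eq:lucky}. The colour is not lucky, so $n_i\ge(1-1/L)q_in_{i+1}$, which proves \eqref{eq:ind} for $i$.

In particular $n_1>0$. No subset arriving after phase $z+1$ meets $G$, so the colour is invalid.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
By Lemma \ref{lem:invalid}, every valid colour is heavy, or light and not spread, or lucky. Apply Lemmas \ref{lem:spread} and \ref{lem:lucky}, and use $D_s\ge1$.
\end{proof}

Now let $\cA$ be a randomized $\mu$-competitive algorithm. Proposition \ref{prop:key} holds for each value of its random bits, and therefore on average over them. On the other hand, \eqref{eq:comp} and Lemma \ref{lem:opt} hold for each value of the picks and of $r$. Thus $wD_s/\mu-\beta\le\E[H_s]+3L^{-3}wD_s$, and so
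\begin{equation}\label{eq:master}
\frac{\E[H_s]}{wD_s}\ge\frac1\mu-\frac3{L^3}-\frac\beta w .
\end{equation}
It remains to count heavy colours.

\subsection{Algorithms That Know $F_{min}$}
\begin{theorem}\label{thm:known}
Every $\mu$-competitive randomized online algorithm for the DSCP has $\mu\ge\ln n-O(\ln\ln n)$, even if it is given $F_{min}$ and the number of subsets in advance.
\end{theorem}
\begin{proof}
Take $P=Z=1$ and $s=(0,2K)$. The values $F_{min}=wD_s$ and $2wM$ depend neither on the picks nor on $r$, so \eqref{eq:master} applies to an algorithm that knows them. A heavy colour has $c^j_1>\theta$, while $\sum_jc^j_1\le wD_s$ by \eqref{eq:size} and \eqref{eq:budget}. Hence $H_s\le wD_s/\theta$. Letting $w\to\infty$ in \eqref{eq:master} gives $1/\mu\le1/\theta+3L^{-3}$. Since $\theta\le L$, this yields $\mu\ge\theta-3/L$.
\end{proof}

\subsection{Algorithms That Do Not Know $F_{min}$}
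An algorithm that does not know $F_{min}$ must satisfy \eqref{eq:master} at every scale with a single colouring of $\bS_{com}$.

\begin{theorem}\label{thm:unknown}
Every $\mu$-competitive randomized online algorithm for the DSCP that is given only $U$ and the number of subsets has $\mu\ge\ln^2n-O(\ln n\ln\ln n)$.
\end{theorem}
\begin{proof}
Take $P=J$ and $Z=L^2$. The sets $C^j_t$ now depend on neither $s$ nor $r$. Define the total share of colour $j$ by
\[
f_j=\sum_{t=1}^{Z+P-1}\frac{|C^j_t|}{|X_t|}.
\]
By \eqref{eq:budget}, $\sum_jf_j\le w(Z+P)$.

Suppose that $j$ is heavy at $s=(z,\ell)$. By \eqref{eq:size}, $D_sf_j\ge\sum_ic^j_i>P\theta$, which means that
\[
\ell2^{-z}<Q\Lambda f_j/(P\theta).
\]
Associate with $s$ the interval $((\ell-1)2^{-z},\ell2^{-z}]$, whose length is $2^{-z}=Q\Lambda/(\ell D_s)$. For fixed $z$ these intervals partition $(K2^{-z},2K2^{-z}]$, so the intervals of different scales are disjoint. Those of the scales at which $j$ is heavy lie in $(0,Q\Lambda f_j/(P\theta)]$. Comparing lengths gives
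\[
\sum_{s:\ j\text{ heavy at }s}\frac1{\ell D_s}\le\frac{f_j}{P\theta}.
\]
Summing over $j$, we find that every outcome satisfies
\begin{equation}\label{eq:count}
\sum_{s=(z,\ell)}\frac1\ell\cdot\frac{H_s}{wD_s}\le\frac{Z+P}{P\theta}.
\end{equation}
The total weight of the scales is
\[
\sum_{s=(z,\ell)}\frac1\ell=Z\sum_{\ell=K+1}^{2K}\frac1\ell\ge Z\Big(\ln2-\frac1K\Big).
\]
Take expectations in \eqref{eq:count}, apply \eqref{eq:master} at each scale, and let $w\to\infty$. Since $P/Z\le1/L$, $P\ln2=\theta$ and $\theta\le L$, we obtain
\[
\frac1\mu\le\frac3{L^3}+\frac{1+1/L}{P\theta(\ln2-1/K)}=\frac{1+O(1/L)}{\theta^2}.
\]
Therefore $\mu\ge\theta^2-O(L)=\ln^2n-O(\ln n\ln\ln n)$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Concluding Remarks}
The optimal competitive ratio of the online DSCP is $(1+o(1))\ln n$ when $F_{min}$ is known and $(1+o(1))\ln^2n$ when it is not. Once an additive constant is allowed, neither randomization nor unlimited computation changes the leading terms. Our lower bounds are asymptotic and need very large $n$, and we have not determined the second order terms.

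Chandrasekaran et al.\ \cite{CCZ} give online algorithms with ratio $O(\log^2\rho)$ for packing bases of a polymatroid of rank $\rho$, and with ratio $O(\log^2n)$ for packing connected spanning subhypergraphs on $n$ vertices. As they note, both problems contain the DSCP. For the first, take the coverage function, which has rank $n$. For the second, add one new vertex to every subset. Theorem \ref{thm:unknown} therefore shows that both ratios are optimal up to a constant factor. Our construction does not address the special cases of matroid bases and spanning trees.

\section*{Appendix}
\textbf{Removing the additive term.} We give a randomized algorithm that knows only $U$ and is strictly $(\ln^2n+O(\ln n\ln\ln n))$-competitive. By Theorem \ref{thm:unknown}, this is optimal as well. As in \cite{CCZ}, we handle small optima by mixing the main algorithm with simpler ones.

Let $I=\lfloor\log_2\Delta\rfloor$ and $\pi=4(I+1)/h$. Then $\pi=O(\ln\ln n/\ln n)$, which is less than $1$ for large $n$. Before the first arrival, the algorithm selects \texttt{RandHarmonic} with probability $1-\pi$. For each $i\in\{0,\dots,I\}$, it selects with probability $4/h$ the rule that colours every subset independently and uniformly from $[2^i]$. There is nothing to prove when $F_{min}=0$, and three cases remain.

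If $1\le F_{min}<h$, the rule with $i=0$ produces one valid colour. The expected number of valid colours is thus at least $4/h\ge F_{min}/h^2$.

If $h\le F_{min}<h\Delta$, choose $i\le I$ with $2^ih\le F_{min}<2^{i+1}h$. Under rule $i$, each colour is invalid with probability at most $ne^{-h}\le1/2$. The expected number of valid colours is at least $(4/h)2^{i-1}\ge F_{min}/h^2$.

If $F_{min}\ge h\Delta$, then \eqref{eq:rand} shows that the expected number of valid colours is at least
\[
(1-\pi)\Big(1-\frac1\Delta\Big)\Big\lfloor\frac{F_{min}}\Delta\Big\rfloor\ge(1-\pi)\Big(1-\frac1h\Big)^2\frac{F_{min}}\Delta .
\]
In each case the claimed ratio follows from \eqref{eq:fmin} and \eqref{eq:h}.
\end{document}
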